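\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{On the number of zeroes of the fermion zero mode}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine when fermionic zero modes have zeroes, and how many.
For the charge one $SU(2)$ caloron we prove that there is exactly one for periodic and antiperiodic boundary conditions and none otherwise, and we derive an exact equation for its location.
For $SU(2)$ backgrounds at finite temperature with arbitrary magnetic charge, the signed number of zeroes generically equals the number of constituent monopoles that do not support the mode.
Genericity is needed: every topological charge admits a background with a nowhere vanishing zero mode.
For $SU(N\geq3)$ on the four-torus a zero is unavoidable precisely from charge $2N-1$ on, or from $2N-3$ on if the boundary phases may be varied.
\end{abstract}
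\maketitle

\def\Tr{{\rm Tr}}
\def\Re{{\rm Re}}
\def\tn{\vec\tau\cdot\vec n}

\section{Introduction}

A gauge field of topological charge $k$ supports at least $|k|$ chiral zero modes, and their maxima are a standard probe of the field. At finite temperature, i.e.\ over $S^1\times\mathbb{R}^3$, they single out one type of constituent monopole, selected by the fermion boundary condition \cite{gp,bnb}.

Bruckmann \cite{br} noticed that the modes also have zeroes. For the $SU(2)$ caloron he located one near the monopole which the mode ignores, with numerical evidence that it is the only one. He argued that the periodic and antiperiodic modes must vanish somewhere whenever charge and holonomy are non-trivial, and predicted $|k|$ zeroes generically. He also proved the existence of a zero for $SU(2)$ on compact space-times, and left higher gauge groups open.

Here we go beyond these results in three directions. We solve the problem completely for the charge one caloron, for all sizes, non-trivial holonomies and boundary phases. For general backgrounds at finite temperature we prove a counting formula which includes magnetic charge. It has a hypothesis which is generic and, contrary to the assertion in \cite{br}, cannot be dropped. Finally we find the exact charges from which on zeroes are forced for $SU(N)$ on the four-torus.

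Several tools are borrowed. The use of Rolle's theorem in Sec.~\ref{s_cal} parallels the work of Kloos and St\"ockler on Zak transforms \cite{ks}. The far field is treated by Levinson's method \cite{lev}, and the Chern class obstructions are of Thom--Porteous type \cite{por}. Combining Sard's theorem with unique continuation is a known technique for Dirac operators \cite{ang,mai}. Hermann applied it to the zeroes of untwisted eigenspinors \cite{her}.

\subsection{Calorons and conventions}

We set the temperature to one and consider
\begin{equation}
D\Psi\equiv\bar\sigma_\mu(\partial_\mu+A_\mu)\Psi=0,\qquad\bar\sigma_\mu=(1,-i\tau_j),
\label{dirac}
\end{equation}
with $\Psi(x_0+1,\vec x)=e^{-2\pi iz}\Psi(x_0,\vec x)$. We regard $\Psi$ as an $N\times2$ matrix in color and spin, and orient space-time such that on the torus $D$ has index $+k$.

For $SU(2)$ and $z\in\{0,1/2\}$ charge conjugation preserves (\ref{dirac}). Its fixed points, the {\em real} spinors, are the real multiples of $SU(2)$ matrices, so one row or column determines them \cite{br}.

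The holonomy is $\exp(2\pi i\omega\tau_3)$ with $0<\omega<1/2$. The caloron of size $\rho$ \cite{kvb,ll} consists of two monopoles with mass fractions $\nu_1=2\omega$ and $\nu_2=1-2\omega$. We place them on the $x_3$-axis at $y_1=-\nu_2d$ and $y_2=\nu_1d$, where $d=\pi\rho^2$. The periodic mode localizes to the first and the antiperiodic mode to the second.

\section{The zero for the charge one caloron}
\label{s_cal}

Put $a=\pi\nu_1$, $b=\pi\nu_2$ and $\theta_0=2\pi z$. On the circle $\theta\in\mathbb{R}/2\pi\mathbb{Z}$ let $y(\theta)=y_1$ for $|\theta|<a$ and $y_2$ otherwise, and let $s(\theta)=x_3-y(\theta)$. The Green's function $f=H^{-1}$ of
\begin{equation}
H=-(\partial_\theta-ix_0)^2+x_1^2+x_2^2+s^2+d\,(\delta_a+\delta_{-a})
\end{equation}
obeys $f(-\theta,-\theta')=f(\theta,\theta')^*$. Up to phases and a common constant, the four entries of the zero mode are $\phi^{1/2}$ times \cite{gp,bnb,br}
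\begin{align}
&(\partial_1+i\partial_2)f(a,\theta_0),&&(\partial_0+i\partial_3)f(a,\theta_0),\nonumber\\
&(\partial_1-i\partial_2)f(-a,\theta_0),&&(\partial_0-i\partial_3)f(-a,\theta_0),
\label{entries}
\end{align}
where $\phi^{-1}=1-2d\,f(a,a)$. The function $\phi$ is positive, and finite except at the gauge singularity $x=0$.

Since $\partial_jf=-2x_jf^2$ for $j=1,2$, the left column is proportional to $(x_1\pm ix_2)f^2(\pm a,\theta_0)$, where $f^2$ is the operator square.

The right column is needed only on the axis $x_1=x_2=0$. There
\begin{equation}
H=QQ^\dagger+2d\,\delta_a,\qquad Q=\partial_\theta-ix_0+s,
\end{equation}
and $(\partial_0+i\partial_3)H=2iQ$. The solution of $Qg=\delta_a$ is $g=g_0/(1-M)$, with $M=e^{2\pi(ix_0-x_3)}$ and
\begin{equation}
g_0=e^{ix_0(\theta-a)}S,\qquad S(\theta)=\exp\Big(-\!\int_a^\theta\! s\Big)
\end{equation}
for $a<\theta<a+2\pi$. From $QQ^\dagger f\delta_a=\phi^{-1}\delta_a$ we get $Q^\dagger f\delta_a=\phi^{-1}g$ and $\phi=1+2d\|g\|^2$. Therefore
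\begin{equation}
(\partial_0+i\partial_3)f(a,\theta_0)=-2i\phi^{-1}(fg)(\theta_0)^*.
\end{equation}
With $F=e^{-ix_0(\theta-a)}fg_0$, the right column of $\Psi$ thus consists of $F(\theta_0)^*$ and $F(-\theta_0)$, times factors of modulus ${\rm const}\cdot(|1-M|^2+2d\|g_0\|^2)^{-1/2}$. By continuity of $|\Psi|$ this also covers $x=0$.

Let $H_0$ be the operator $H$ at $x_0=0$, acting on the real line, and let $\lambda=e^{2\pi ix_0}$. Then $H_0F=S$, where $F$ and $S$ are continued such that they acquire a factor $\lambda^{-1}$ per period.

The key fact is that {\em neither $F$ nor $f^2(\cdot,\theta_0)$ vanishes at two different points of the circle}. To see this, let $\Phi$ be $F$ or $e^{-ix_0\theta}f^2(\theta,\theta_0)$, and let $\Phi_c=\Re(c\,\Phi)$ with a phase $c$. In the first case $H_0\Phi_c$ changes sign at most once per period. In the second case $H_0^2\Phi_c$ consists of one delta function per period. In both cases $H_0\Phi_c$ can vanish on an interval only by vanishing on a whole period, which happens for countably many $c$ at most. We avoid these values.

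The potential of $H_0$ is non-negative, so $H_0h=0$ has a positive solution and
\begin{equation}
H_0=-h^{-1}\,\partial_\theta\,h^2\,\partial_\theta\,h^{-1}.
\end{equation}
Two zeroes on the circle would give $\Phi_c$ at least $2J$ zeroes in $J$ periods. Between any two of them $(\Phi_c/h)'$ changes sign, and by Rolle's theorem each further derivative loses at most one sign change. Hence $H_0\Phi_c$ has at least $2J-2$ sign changes, and in the second case $H_0^2\Phi_c$ has at least $2J-4$. For large $J$ this is a contradiction.

It follows that $\Psi$ has no zero off the axis, which would require $f^2(\pm a,\theta_0)=0$. A zero on the axis requires $F(\pm\theta_0)=0$, hence $z\in\{0,1/2\}$. These two cases are exchanged by $\theta\to\theta+\pi$, $x_3\to-x_3$, $\nu_1\leftrightarrow\nu_2$, so we take $z=0$.

Let $h_L$ and $h_R$ solve $H_0h=0$ on $[0,2\pi]$ with boundary values $(1,0)$ and $(0,1)$. Both are positive inside, and $h_R/h_L$ increases strictly. Since $e^{ix_0\theta}f(0,\theta)=f(0,0)(h_L+\lambda h_R)$, we find
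\begin{equation}
\frac{F(0)}{f(0,0)}=B_1\lambda^2+(A_1+B_2)\lambda+A_2.
\label{quad}
\end{equation}
Here $A_j=\int|S|h_L$ and $B_j=\int|S|h_R$, taken over $(0,a)$ for $j=1$ and over $(a,2\pi)$ for $j=2$. Monotonicity gives $A_2B_1<A_1B_2$, so (\ref{quad}) has two distinct negative roots. A zero therefore needs $\lambda=-1$, that is $x_0=1/2$, and it is a simple root in $\lambda$.

At $\lambda=-1$, $F(0)$ is a positive multiple of $\int_a^{a+2\pi}vS$, where $v\propto h_L-h_R$ is continued as an even, antiperiodic function. With $s_m=x_3-y_m$ we have $v=\sinh(s_2(\pi-\theta))/s_2$ on $[a,2\pi-a]$. Crossing the impurity gives, on $[0,a]$,
\begin{equation}
v=e^{s_1(a-\theta)}\frac{\sinh bs_2}{s_2}+e^{-bs_2}\frac{\sinh s_1(a-\theta)}{s_1}.
\end{equation}
The integral splits as
\begin{align}
e^{bs_2}\!\int_a^{a+2\pi}\!\!vS&=\int_{-b}^b\frac{\sinh^2(s_2\theta)}{s_2}\,d\theta\nonumber\\
&\quad-2e^{-bs_2-as_1}\!\int_0^a\! v\cosh(s_1\theta)\,d\theta,
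\end{align}
which equals $\pi^2\Xi$ with
\begin{align}
\Xi&=2\nu_2^2\,\frac{\sinh u_2-u_2}{u_2^2}-\nu_1\nu_2\,e(u_2)\big[1+e(u_1)\big]\nonumber\\
&\quad-\nu_1^2\,e^{-u_2}\,e(u_1),
\label{xi}
\end{align}
where $u_m=2\pi\nu_m(x_3-y_m)$ and $e(u)=\int_0^1e^{-ut}dt$. Each of the three terms has a positive $x_3$-derivative. Moreover $\Xi<0$ at $x_3=y_2$, and $\Xi\to\infty$ for $x_3\to\infty$. So there is a single root $\bar x_3>y_2$.

This zero is non-degenerate. The first entry in (\ref{entries}) is to first order a non-zero multiple of $x_1+ix_2$, because $f^2(a,0)$ and $f^2(-a,0)$ are complex conjugate and cannot both vanish. The second entry is governed by (\ref{quad}), whose $x_3$-derivative is real and whose $x_0$-derivative is imaginary, both being non-zero.

We have shown that {\em for all $\rho>0$ and $0<\omega<1/2$ the caloron zero mode vanishes somewhere if and only if $z\in\{0,1/2\}$. The zero is then unique and non-degenerate. For $z=0$ it lies at $(1/2,0,0,\bar x_3)$, where $\bar x_3$ is the only root of (\ref{xi}).}

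At fixed shift $\Delta=\bar x_3-y_2$ the function $\Xi$ increases with $d$, so $\Delta$ decreases strictly with $\rho$. Its limit for $\rho\to\infty$ is given by the positive root of
\begin{equation}
2\nu_2(\sinh u_2-u_2)=\nu_1u_2(1-e^{-u_2}),
\label{limit}
\end{equation}
and its limit for $\rho\to0$ by (\ref{xi}) with $u_1=\nu_1u_2/\nu_2$. For $\omega=1/4$ these equations are solved by the values $\Delta\approx0.46$ and $0.59$ found numerically in \cite{br}. The two limits in the holonomy observed there also follow. Eq.~(\ref{xi}) gives $u_2\leq3(\nu_2^{-2}-1)$, so $\Delta\to0$ for $\omega\to0$, and (\ref{limit}) gives $\Delta\to\infty$ for $\omega\to1/2$.

\section{Counting zeroes beyond solutions}
\label{s_count}

We now admit any smooth $SU(2)$ background with the following behavior at large $r=|\vec x|$. The bundle splits as $L\oplus L^{-1}$, and $A$ approaches an Abelian field $A^\infty$. On $L$ the latter consists of a Dirac monopole of charge $m\in\mathbb{Z}$ and
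\begin{equation}
A_0^\infty=i\kappa(r),\qquad\kappa(r)=2\pi\omega+q/r,
\end{equation}
with $q$ real. The difference $A-A^\infty$ and all its derivatives with respect to $x_0$, $r$ and the angles are $O(r^{-2})$. The calorons above and the BPS monopole are examples. We fix the sign of $m$ such that the monopole, which has $k=2\omega$, has $m=1$.

The topological charge is
\begin{equation}
k=\nu_1n_1+\nu_2n_2=n_2+2\omega m,\qquad m=n_1-n_2.
\label{charge}
\end{equation}
Here $n_2$ is the second Chern number relative to a static frame at infinity. By the theorem of Nye and Singer \cite{ns}, $D:H^1\to L^2$ is Fredholm, with index $n_1$ for $z=0$ and $n_2$ for $z=1/2$. For self-dual fields these are the numbers of constituents of the two types.

It suffices to treat $z=0$. An antiperiodic gauge transformation maps the other case to this one, with $(\omega,m)\to(1/2-\omega,-m)$ and $n_1\leftrightarrow n_2$.

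\subsection{The far field}

A real spinor is determined by its $L$-component $u$, a two-spinor. With $\vec n=\vec x/r$ and the monopole derivative $\vec D$ one has
\begin{equation}
\vec\tau\cdot\vec D=\tn\,\Big(\partial_r+\frac{1-K}{r}\Big),\quad K=1-i\vec\tau\cdot(\vec x\times\vec D).
\end{equation}
The operator $K$ is self-adjoint and elliptic on $S^2$, and it anticommutes with $\tn$. For $U=r\exp(\int^r\!\kappa)\,u$, Eq.~(\ref{dirac}) becomes
\begin{equation}
U'=(\kappa-B+\beta)U,\quad B=-(\kappa-i\partial_0)\,\tn-\frac Kr,
\label{ode}
\end{equation}
where the real-linear term $\beta$ comes from $A-A^\infty$.

We use the Sobolev norm $\|(1+K^2-\partial_0^2)^{\sigma/2}U\|$ on $S^1\times S^2$, with $\sigma$ fixed and large. Then $\|\beta\|=O(r^{-2})$. Since $\omega<1/2$, for large $r$
\begin{equation}
B^2=(\kappa-i\partial_0)^2+K^2/r^2\geq\kappa^2.
\end{equation}
Let $\Pi_\pm(r)$ project on the positive and negative spectrum of $B$. In each joint eigenspace of $-i\partial_0$ and $K^2$ they are described by the angle $\arctan[|K|/r(\kappa-i\partial_0)]$. This shows $\|\Pi_\pm'\|=O(1/r)$.

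Let $T_\pm(r,r')$ be the propagator of $\Pi'_\pm+\kappa\mp|B|$ on the range of $\Pi_\pm$. In each eigenspace it is a rotation times an exponential. Hence $\|T_+\|\leq1$ for $r\geq r'$, and $\|T_-\|\leq\exp(-2\int_r^{r'}\!\kappa)$ for $r\leq r'$.

For a solution that is normalizable on $r\geq R$, local elliptic estimates bound $\|U\|$ by a power of $r$ times $e^{2\pi\omega r}$. Thus $X=\Pi_+U$ and $Y=\Pi_-U$ satisfy
\begin{align}
X(r)&=T_+(r,R)X(R)+\!\int_R^r\!T_+\big[\Pi_+'Y+\Pi_+\beta U\big]dr',\nonumber\\
Y(r)&=-\int_r^\infty\! T_-\big[\Pi_-'X+\Pi_-\beta U\big]dr'.
\label{duh}
\end{align}
The integral operators have norm $O(R^{-1})$ with respect to $\sup e^{-3\pi\omega r}\|U\|$, and norm $O(R^{-1/2})$ with respect to $\sup(\|X\|+\sqrt r\,\|Y\|)$. For large $R$ we therefore have a contraction in both norms. Every $X(R)$ yields a bounded solution $U$, and every normalizable solution is one of these.

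Next we split $U$ into components $U_p^\pm$ with $-i\partial_0=2\pi p$ and $\tn=\pm1$. They obey
\begin{equation}
(U_p^\pm)'=\big[\kappa\pm(\kappa+2\pi p)\big]U_p^\pm+\frac KrU_p^\mp+(\beta U)_p^\pm.
\label{comp}
\end{equation}
The bracket vanishes for $U_0^-$ and stays away from zero for all other components. For the latter, a bounded solution is $O(r^{-j})$ whenever the source is. One sees this by integrating from infinity if the bracket is positive and from $R$ if it is negative.

We apply this repeatedly, losing one derivative each time. First, all components except $U_0^-$ are $O(1/r)$. Then those with $p\neq0$ are $O(r^{-2})$, and so is $(U_0^-)'$. Hence $U_0^-$ has a limit $\alpha(\vec n)$, the {\em amplitude} of the mode. Finally, $V=U_0^++K\alpha/(2\kappa r)$ obeys $V'=2\kappa V+O(r^{-2})$. Altogether, uniformly on $S^1\times S^2$,
\begin{align}
&U_0^-=\alpha+O(r^{-1}),\qquad U_0^+=-\frac{K\alpha}{2\kappa r}+O(r^{-2}),\nonumber\\
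&U-U_0^+-U_0^-=O(r^{-2}).
\label{far}
\end{align}

Amplitudes can be prescribed approximately. Take a smooth static $\alpha_0$ with $\tn\,\alpha_0=-\alpha_0$, and put $X(R)=\Pi_+(R)\alpha_0=\alpha_0+O(1/R)$. Then $Y(R)=O(R^{-1/2})$. The bound on $U_0^+$ is uniform in $R$, as it comes from integrating from infinity, so $\alpha-U_0^-(R)=O(1/R)$. Thus
\begin{equation}
\alpha=\alpha_0+O(R^{-1/2})
\label{presc}
\end{equation}
in the Sobolev norm of order $\sigma-2$.

\subsection{The count}

We call a real zero mode {\em regular} if $\alpha$ and $K\alpha$ have no common zero. As they have opposite values of $\tn$, this says that $(1+K)\alpha$ vanishes nowhere on $S^2$.

By (\ref{far}) the static part of $U$ is then bounded below by ${\rm const}/r$, while the rest is $O(r^{-2})$. So the zeroes of $\Psi$ lie in a bounded region, and on $r=R$ the frame $\Psi/|\Psi|$ is homotopic to a static one. The signed number of zeroes is the Euler number of a column of $\Psi$, which is the sum of the local winding numbers if the zeroes are isolated. It equals the second Chern number relative to this frame, and that is $n_2$.

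It remains to show that regularity is generic. We use an algebraic remark. Real spinors are quaternions, on which color acts from the left and $\bar\sigma_\mu$ from the right. Hence for real $\psi(x)\neq0$ the map
\begin{equation}
C\mapsto\bar\sigma_\mu C_\mu\psi(x),\qquad C_\mu\in su(2),
\label{onto}
\end{equation}
is onto the real spinors.

Fix a ball $\mathcal B$ in space-time. Choose finitely many $\alpha_0$ such that the vectors $(1+K)\alpha_0(\vec n)$ span $\mathbb{C}^2$ over the reals for every $\vec n$. By (\ref{presc}), amplitudes of solutions on $r\geq R$ do the same if $R$ is large. Let $\mathcal Y$ be the space of real $H^1$ spinors with $D\psi$ supported in $\mathcal K=\{r\leq R+1\}\supset\mathcal B$. It contains these solutions, cut off near $r=R$, and the amplitude is a bounded linear map on it. The operator $D:\mathcal Y\to L^2(\mathcal K)$ has index $n_1$, since by unique continuation \cite{aro} the zero modes of $D^\dagger$ are determined on $\mathcal K$.

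For perturbations $C$ of $A$ supported in $\mathcal B$, normalized $\psi\in\mathcal Y$ and $\vec n\in S^2$, consider
\begin{equation}
(C,\psi,\vec n)\mapsto\big(D\psi+\bar\sigma_\mu C_\mu\psi,\ (1+K)\alpha_\psi(\vec n)\big).
\label{map}
\end{equation}
Its zeroes are the irregular modes of $A+C$. At a zero with $C=0$ its derivative has closed range, and we claim that it is onto. Let $(\eta,v)$ be orthogonal to the range. Varying $\psi$ inside $\mathcal K$ gives $D^\dagger\eta=0$ there. Varying $C$ gives, by (\ref{onto}), $\eta=0$ on the part of $\mathcal B$ where $\psi\neq0$. By unique continuation this part is non-empty and $\eta=0$. The spanning property then gives $v=0$.

The zeroes with $C=0$ form a compact set. Therefore a finite-dimensional space of $C$'s suffices for surjectivity, which persists for small $C$. Taking $\sigma$ large makes (\ref{map}) as differentiable as needed. By Sard's theorem, for almost all such $C$ the irregular pairs $(\psi,\vec n)$ form a manifold of dimension $(n_1-1)+2-4=n_1-3$. The normalized real modes form a sphere of dimension at least $n_1-1$.

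We arrive at the following count. {\em A regular periodic zero mode has signed number of zeroes
\begin{equation}
n_2=k-2\omega m,
\label{count}
\end{equation}
and a regular antiperiodic one has $n_1$. After an arbitrarily small change of $A$ inside any given ball, all real periodic modes are regular if $n_1\leq2$, and almost all of them are if $n_1>2$.} Thus the zeroes for one boundary condition count the index for the other. For the BPS monopole $n_2=0$, and indeed its periodic mode has no zero although $k\neq0$.

\subsection{Backgrounds without a zero}

The argument in \cite{br} discards the components $p\neq0$ because they decay faster. This fails if the static component vanishes along a ray, and then the conclusion can fail too.

Take $m=q=0$ and $\kappa_p=2\pi(\omega+p)$. In the field $A^\infty$ the $p$-th Fourier component obeys $\vec\tau\cdot\vec\partial\,u_p=\kappa_pu_p$. For $\kappa>0$ define $\varrho_0=e^{-\kappa r}/r$, $\varrho_{j+1}=-\varrho_j'/r$ and
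\begin{equation}
M_j(\kappa)=\kappa\varrho_j-\varrho_{j+1}\,\vec\tau\cdot\vec x.
\end{equation}
If $P$ is a homogeneous polynomial spinor of degree $j$ with $\vec\tau\cdot\vec\partial\,P=0$, then $M_jP=(\kappa+\vec\tau\cdot\vec\partial)(\varrho_jP)$ solves $\vec\tau\cdot\vec\partial\,u=\kappa u$. Since $r\varrho_{j+1}>\kappa\varrho_j>0$, every $M_j(\kappa)$ is $-\tn$ times a positive matrix, and all of them commute.

Let $\chi_\pm(\vec n)\geq0$ be cut-off functions with disjoint supports, equal to one near the poles $n_3=\pm1$. For integers $p_\pm\geq1$ and $w=x_1+ix_2$ put
\begin{equation}
u=M_1(\kappa_0)\binom w0+\sum_\pm\chi_\pm e^{2\pi ip_\pm x_0}M_0(\kappa_{p_\pm})\binom01.
\end{equation}
The matrices $M_1(\kappa_0)^{-1}M_0(\kappa_{p_\pm})$ are positive. So the lower entry of $M_1(\kappa_0)^{-1}u$ is non-zero wherever one of the $\chi_\pm$ is. Elsewhere the upper entry equals $w\neq0$. Hence $u$ has no zero for $r>0$.

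This remains true while the two positive matrices are deformed to the identity. The static factor $M_1$ is null-homotopic on $S^2$. On $r=R$, therefore, $u$ has the same degree as $(w,\sum_\pm\chi_\pm e^{2\pi ip_\pm x_0})$. Counting the preimages of the direction $(0,1)$, which lie at the two poles, gives the degree $\pm(p_+-p_-)$.

Let $\Psi$ be the real spinor defined by $u$. We glue a trivial bundle into $r\leq R$ with transition function $\Psi/|\Psi|$. Then $\Psi$ extends inside without zeroes, and $k=\pm(p_+-p_-)$ can be any integer. Extend $A^\infty$ inside arbitrarily, and add the pointwise smallest $C$ with $\bar\sigma_\mu C_\mu\Psi=-D\Psi$. By (\ref{onto}) it exists and is smooth. At large $r$ the error $D\Psi$ is supported where the $\chi_\pm$ vary, away from the axis. There it is smaller than $|\Psi|$ by a power of $r$ times $e^{-2\pi r}$. So $C$ and all its derivatives decay exponentially.

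Consequently, {\em for every $k\in\mathbb{Z}$ and $0<\omega<1/2$ there is a smooth, magnetically neutral background of charge $k$ with exponentially decaying field strength that has a nowhere vanishing, normalizable periodic zero mode.}

\section{Generalization to $SU(N)$ on the four-torus}

Let $E$ be an $SU(N)$ bundle over $T^4$ with $N\geq3$ and $c_2(E)=k\epsilon$, where $\epsilon$ generates $H^4(T^4)$ and $k\geq1$. Negative $k$ is covered by the other chirality. We allow boundary phases $z$ in all four directions, so that $z$ lies in the dual torus $\hat T$.

There is no reality condition now. Besides true zeroes we consider {\em polarized zeroes}, points where $\Psi(x)\xi=0$ for some spin direction $[\xi]\in\mathbb{CP}^1$. At such a point the matrix $\Psi(x)$ has rank at most one. We write $\ell=c_1(\mathcal O(1))$ on $\mathbb{CP}^1$.

First let $z$ be fixed. If $k\geq2N-1$, choose a $(2N-1)$-dimensional space of zero modes. If none of them vanishes anywhere, evaluation embeds this space into $E\oplus E$. The quotient is a line bundle with $c_2=2k\epsilon\neq0$, which is impossible.

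If $k\geq N-2$, choose an $(N-2)$-dimensional space $W$. Without polarized zeroes, $W\otimes\mathcal O(-1)$ embeds into $E$ over $T^4\times\mathbb{CP}^1$. The quotient has rank two and $c_3=(N-2)k\epsilon\ell\neq0$, again a contradiction. For $N=3$ this applies to each individual mode, and the signed number of polarized zeroes is $k$.

Now let $z$ vary. The Poincar\'e line bundle $\mathcal P$ over $T^4\times\hat T$ has $c_1=\Theta=\sum dx_\mu\wedge dz_\mu$. With $\hat\epsilon$ the generator of $H^4(\hat T)$, one has $\Theta^4=\pm24\epsilon\hat\epsilon$ and $\epsilon\Theta=\hat\epsilon\Theta=0$. Thus
\begin{equation}
c(E\otimes\mathcal P)=(1+\Theta)^N+k\epsilon.
\end{equation}
By the family index theorem the index bundle $I$ over $\hat T$ has rank $k$, $c_1=0$ and $c_2=\pm N\hat\epsilon$ \cite{bvb}. The signs will not matter.

The kernel of $D$ may jump with $z$. We therefore choose sections $\eta_1,\dots,\eta_n$, smooth in $z$, that span all cokernels. The solutions $(\psi,v)$ of $D\psi+\sum v_i\eta_i=0$ form a bundle $V$ of class $I+\mathbb{C}^n$.

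If no zero mode for any $z$ has a zero, then $(\psi,v)\mapsto(\psi(x),v)$ embeds $V$ into $(E\otimes\mathcal P)^{\oplus2}\oplus\mathbb{C}^n$. The quotient has rank $2N-k$ and Chern class $c(E\otimes\mathcal P)^2/c(I)$, so that
\begin{equation}
c_4=2N\big[\pm(2N-1)(2N-2)(2N-3)\pm k\big]\epsilon\hat\epsilon.
\end{equation}
For $k=2N-3$ and $k=2N-2$ this is non-zero although the rank is at most three. Larger $k$ have been dealt with already.

Likewise, without polarized zeroes $V\otimes\mathcal O(-1)$ embeds into $(E\otimes\mathcal P)\oplus\mathcal O(-1)^{\oplus n}$, with a quotient of rank $N-k$. From
\begin{equation}
c(I\otimes\mathcal O(-1))^{-1}=1+k\ell-c_2(I)\big[1+(k+2)\ell\big]
\end{equation}
we obtain
\begin{equation}
c_5=kN\big[\pm(N-1)(N-2)(N-3)\pm(k+2)\big]\epsilon\hat\epsilon\ell.
\end{equation}
For positive $k\in\{N-4,N-3\}$ this is non-zero although the rank is at most four.

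To prove that these thresholds are sharp, we need the analogue of (\ref{onto}): for $N\geq3$ and $\Psi(x)\neq0$, the map $C\mapsto\bar\sigma_\mu C_\mu\Psi(x)$ with $C_\mu\in su(N)$ is onto all $N\times2$ matrices.

Suppose $\eta$ is orthogonal to its image. For each quaternion $\gamma$, the antihermitean part of $\Psi\gamma\eta^\dagger$ is then a multiple of the identity. Its expectation value in $\ker\eta^\dagger\neq0$ is zero, so it vanishes. Since $\gamma^\dagger$ is the adjugate of $\gamma$, complex linearity gives $\Psi\gamma\eta^\dagger=\eta\,{\rm adj}(\gamma)\Psi^\dagger$ for all complex $2\times2$ matrices $\gamma$. For $\gamma=\xi\zeta^\dagger$ this reads
\begin{equation}
(\Psi\xi)(\eta\zeta)^\dagger=(\eta\tilde\zeta)(\Psi\tilde\xi)^\dagger,\qquad\tilde\xi=i\tau_2\xi^*.
\end{equation}
If $\Psi$ has rank two, the vectors $\Psi\xi$ cannot all be multiples of $\eta\tilde\zeta$, so $\eta\zeta=0$ for all $\zeta$. If $\Psi$ has rank one, take $\xi\neq0$ in its kernel. Then $\Psi\tilde\xi\neq0$, so $\eta\tilde\zeta=0$ for all $\zeta$. In both cases $\eta=0$.

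We now repeat the argument following (\ref{map}) for
\begin{equation}
(C,\Psi,x)\mapsto\big(D\Psi+\bar\sigma_\mu C_\mu\Psi,\ \Psi(x)\big),
\end{equation}
with normalized $\Psi$ in a high Sobolev space. Where appropriate we add the variable $z$, or add $[\xi]$ and replace $\Psi(x)$ by $\Psi(x)\xi$.

A pair $(\eta,v)$ annihilating the range of the derivative has $D^\dagger\eta$ equal to a constant spinor, linear in $v$, times $\delta_x$. By the above, $\eta=0$ on the non-empty open set where $\Psi\neq0$. By unique continuation $\eta$ is then supported at $x$. If it were non-zero, $D^\dagger\eta$ would contain derivatives of $\delta_x$ by ellipticity. Hence $\eta=0$ and $v=0$, and the derivative is onto.

By Sard's theorem, for suitable arbitrarily small $C$ the solutions modulo the phase of $\Psi$ form a manifold. At fixed $z$ its dimension is $2k+2-4N$ for zeroes and $2k+4-2N$ for polarized zeroes. It is four more if $z$ varies. These numbers are negative exactly below the thresholds found above, and then there are no solutions. Their absence is an open condition on $A$ by elliptic compactness.

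In summary, {\em for $N\geq3$ and $k\geq1$, every $SU(N)$ background on $T^4$ has a solution $\Psi\not\equiv0$ of (\ref{dirac}) with a zero of the given kind if and only if}
\begin{equation}
\begin{array}{l|c|c}
&\mbox{given }z&\mbox{some }z\\ \hline
\mbox{zero}&\ k\geq2N-1\ &\ k\geq2N-3\\
\mbox{polarized zero}\ &k\geq N-2&k\geq N-4
\end{array}
\end{equation}
{\em Below each threshold, the backgrounds in which no solution has such a zero are open and dense.}

\section{Discussion}

At finite temperature the zeroes of the mode complement its maxima. The index counts the constituents which support the mode, and (\ref{count}) counts the others. For the charge one caloron the position of the zero is now known exactly, so that (\ref{xi}) can be used to correct for its shift away from the monopole.

For lattice studies with gauge group $SU(3)$, true zeroes are the wrong observable at low charge. With fixed boundary conditions they are generically absent up to $k=4$. Polarized zeroes take over their role, since every mode has them, with signed number $k$. They are the zeroes of the gauge invariant $\det\Psi^\dagger\Psi$.

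Some questions remain. Our counts beyond charge one are signed and do not exclude additional pairs of opposite winding. The exceptional backgrounds of Sec.~\ref{s_count} are not constructed to be self-dual, and we have not decided whether a neutral caloron can have a real zero mode without zeroes. Nor have we treated $SU(N\geq3)$ at finite temperature, where several decay rates compete in the far field.

\begin{thebibliography}{99}
\bibitem{gp} M. Garc\'ia P\'erez, A. Gonz\'alez-Arroyo, C. Pena and P. van Baal, Phys. Rev. D {\bf 60}, 031901 (1999), hep-th/9905016.
\bibitem{bnb} F. Bruckmann, D. N\'ogr\'adi and P. van Baal, Nucl. Phys. B {\bf 666}, 197 (2003), hep-th/0305063.
\bibitem{br} F. Bruckmann, Phys. Rev. D {\bf 71}, 101701 (2005), hep-th/0411252.
\bibitem{ks} T. Kloos and J. St\"ockler, J. Approx. Theory {\bf 184}, 209 (2014), arXiv:1311.7359.
\bibitem{lev} N. Levinson, Duke Math. J. {\bf 15}, 111 (1948).
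\bibitem{por} I. R. Porteous, Lecture Notes in Math. {\bf 192}, 286 (1971).
\bibitem{ang} N. Anghel, Proc. Amer. Math. Soc. {\bf 124}, 3555 (1996).
\bibitem{mai} S. Maier, Commun. Math. Phys. {\bf 188}, 407 (1997).
\bibitem{her} A. Hermann, Comm. Anal. Geom. {\bf 22}, 177 (2014), arXiv:1208.1414.
\bibitem{kvb} T. C. Kraan and P. van Baal, Nucl. Phys. B {\bf 533}, 627 (1998), hep-th/9805168.
\bibitem{ll} K. Lee and C. Lu, Phys. Rev. D {\bf 58}, 025011 (1998), hep-th/9802108.
\bibitem{ns} T. M. W. Nye and M. A. Singer, J. Funct. Anal. {\bf 177}, 203 (2000), math/0009144.
\bibitem{aro} N. Aronszajn, J. Math. Pures Appl. {\bf 36}, 235 (1957).
\bibitem{bvb} P. J. Braam and P. van Baal, Commun. Math. Phys. {\bf 122}, 267 (1989).
\end{thebibliography}

\end{document}
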